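\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Burling-type results for contact graphs of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many colors are needed for $n$ axis-parallel boxes in $\mathbb{R}^3$ with disjoint interiors, if touching boxes must get different colors? The previously known bounds leave a gap between $\log\log n$ and $\log n$. We show that $(1-o(1))\sqrt{\log n}$ colors are sometimes necessary, and that $O((\log n)^{2/3})$ colors always suffice.

If the walls shared by the boxes have at most two of the three possible directions, we determine the answer up to a constant factor: it is $\Theta(\sqrt{\log n})$.
\end{abstract}

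\maketitle

\section{Introduction}

A classical theorem of Asplund and Gr\"unbaum \cite{AG60} says that the chromatic number of an intersection graph of axis-parallel rectangles is bounded in terms of its clique number. In 1965, Burling \cite{B65} showed that this fails in $\mathbb{R}^3$, by constructing triangle-free intersection graphs of $n$ boxes with chromatic number $\Theta(\log\log n)$. In the other direction, repeated halving by planes, together with the planar theorem, colors any $n$ boxes of bounded clique number with $O(\log n)$ colors. This gap stood for sixty years, until Tomon \cite{T26} found triangle-free examples with chromatic number $\Omega(\frac{\log n}{\log\log n})$. Here and below, a \emph{box} is a product of three closed intervals of positive length, and $\log$ is the binary logarithm.

This note concerns the map coloring version of Burling's problem, in which the boxes may touch but not overlap. A \emph{packing} is a finite family of boxes with pairwise disjoint interiors, and its intersection graph is called its \emph{contact graph}. One may think of the rooms of a building, which are to be painted so that neighboring rooms get different colors. Reed and Allwright \cite{RA08}, and Magnant and Martin \cite{MM11}, proved that no fixed number of colors is enough. As for the rate of growth, we know of no lower bound that grows faster than Burling's $\log\log n$, and of no upper bound better than $O(\log n)$.

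Tomon's method does not help here. His graphs have large chromatic number because they have small independence number, whereas every packing of $n$ boxes contains $n/256$ pairwise disjoint boxes (see the remark after Claim \ref{palette}). Nevertheless, the lower bound can be improved exponentially.

\begin{theorem}\label{thm:lower}
For every $n$, there is a packing of $n$ boxes whose contact graph is triangle-free and has chromatic number at least $(1-o(1))\sqrt{\log n}$. Moreover, any two of these boxes are either disjoint or meet in a horizontal rectangle of positive area.
\end{theorem}

In view of Tomon's theorem, one might expect that the square root can be removed. It turns out that packings need far fewer colors than general triangle-free families of boxes. If two boxes of a packing meet in a rectangle of positive area, we call this rectangle a \emph{wall}. The \emph{direction} of a wall is the coordinate axis perpendicular to it.

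\begin{theorem}\label{thm:upper}
The contact graph of every packing of $n$ boxes has chromatic number $O((\log n)^{2/3})$. If the walls of the packing have at most two directions, then the chromatic number is $O(\sqrt{\log n})$.
\end{theorem}

Some authors consider two boxes adjacent only if they share a wall. Both theorems hold under either convention. Together, they give the following tight bound.

\begin{corollary}
Among packings of $n$ boxes whose walls have at most two directions, the maximum chromatic number of the contact graph is $\Theta(\sqrt{\log n})$. The same is true for one direction.
\end{corollary}

For three directions, our bounds do not match. We believe that the answer is $\Theta(\sqrt{\log n})$ in this case as well, but we have not been able to prove it.

The lower bound persists if the boxes are required to fill the whole building. Indeed, the planes of the faces of $m$ boxes cut their bounding box into at most $8m^3$ cells. Apply Theorem \ref{thm:lower} with $m=\lfloor n^{1/3}/2\rfloor$, add the uncovered cells to the packing, and attach slabs to one side until there are $n$ boxes. This proves the following.

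\begin{corollary}
For every $n$, a box can be partitioned into $n$ boxes such that $\Omega(\sqrt{\log n})$ colors are needed to give different colors to any two boxes sharing a wall.
\end{corollary}

\section{Arcs, nested chains and random palettes}

We start with the graph behind Theorem \ref{thm:lower}. Let $r,s\geq 2$ be integers and let $Q=\{0,\dots,s-1\}^r$. For $j\in[r]$, an \emph{arc of level $j$} is a pair $(u,v)\in Q^2$ such that $u_j<v_j$ and $u_\ell=v_\ell$ for all $\ell\neq j$. We say that this arc \emph{ends} at $v$. Let $H(r,s)$ be the graph whose vertices are the arcs, in which an arc $(t,w)$ of level $i$ is joined to an arc $(u,v)$ of level $j$ if $i<j$ and $w=u$.

The use of the cube $Q$, with one level for each coordinate, follows Tomon \cite{T26}, whose graph has vertex set $Q\times[r]$. Taking arcs as vertices makes $H(r,s)$ a subgraph of a shift graph of Erd\H{o}s and Hajnal \cite{EH68}. The next proof applies the usual argument for shift graphs, which compares sets of colors, once at each level.

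\begin{claim}\label{chromatic}
Let $k$ be a positive integer, $r=k+1$ and $s=r2^k+1$. Then $\chi(H(r,s))>k$.
\end{claim}

\begin{proof}
Suppose that $H(r,s)$ is properly colored with $k$ colors. For $v\in Q$ and $j\in[r+1]$, let $S_j(v)$ be the set of colors of the arcs of level less than $j$ that end at $v$. Then $S_1(v)\subseteq\dots\subseteq S_{r+1}(v)$. For $j\in [r]$, say that $v$ is \emph{$j$-repeating} if there is an arc $(u,v)$ of level $j$ with $S_j(u)=S_j(v)$. The color of such an arc belongs to $S_{j+1}(v)$. It does not belong to $S_j(u)$, since the coloring is proper. Hence $S_{j+1}(v)\neq S_j(v)$ whenever $v$ is $j$-repeating.

On a line of $Q$ parallel to the $j$-th axis, the points $v$ that are not $j$-repeating have pairwise different sets $S_j(v)$, so there are at most $2^k$ of them. Therefore, at most $r2^ks^{r-1}<s^r$ points fail to be $j$-repeating for some $j$. Any other point $v$ satisfies $|S_{r+1}(v)|\geq r>k$, a contradiction.
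\end{proof}

To represent the arcs by boxes, we read the coordinates of a point $u\in Q$ as digits in base $s$, in two opposite orders, as in van der Corput's point sets. Let
$$z(u)=\sum_{\ell=1}^r u_\ell s^{\ell-1}\qquad\text{and}\qquad y(u)=\sum_{\ell=1}^r u_\ell s^{r-\ell}.$$
Both maps are bijections from $Q$ to $\{0,\dots,s^r-1\}$. For an arc $a=(u,v)$ of level $j$, define
\begin{align*}
X(a)&=\{z(p): p\in Q,\ p_\ell=u_\ell\text{ for all }\ell\geq j,\text{ and } z(p)\leq z(u)\},\\
Y(a)&=\{y(p): p\in Q,\ p_\ell=v_\ell\text{ for all }\ell\leq j\}.
\end{align*}
These are nonempty sets of consecutive integers. The box of $a$ is
$$B(a)=\left[\min X(a),\max X(a)+\tfrac12\right]\times\left[\min Y(a),\max Y(a)+\tfrac12\right]\times[z(u),z(v)].$$
The first factors of $B(a)$ and $B(b)$ intersect if and only if $X(a)\cap X(b)\neq\emptyset$, and in this case they share an interval of positive length. The same holds for the second factors and the sets $Y(a),Y(b)$.

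\begin{claim}\label{boxes}
Let $a$ and $b$ be distinct arcs. If they are adjacent in $H(r,s)$, then $B(a)\cap B(b)$ is a horizontal rectangle of positive area. Otherwise, $B(a)\cap B(b)=\emptyset$.
\end{claim}

\begin{proof}
Let $a=(u,v)$ have level $j$ and let $b=(t,w)$ have level $i\leq j$.

First, suppose that they are adjacent, that is, $i<j$ and $w=u$. Then $Y(a)\subseteq Y(b)$. Also, $t_\ell=u_\ell$ for $\ell\geq j$ and $z(t)<z(u)$, so $z(t)\in X(a)\cap X(b)$. The third factors meet in the single point $z(u)$. This proves the first statement.

Now suppose that $B(a)$ and $B(b)$ intersect. As $Y(a)\cap Y(b)\neq\emptyset$, we have
\begin{equation}\label{low}
w_\ell=v_\ell\quad\text{for all }\ell\leq i.
\end{equation}
As $X(a)\cap X(b)\neq\emptyset$, there is a point $p\in Q$ such that
\begin{equation}\label{high}
p_\ell=t_\ell\ \text{ for all }\ell\geq i,\qquad p_\ell=u_\ell\ \text{ for all }\ell\geq j,\qquad z(p)\leq z(u).
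\end{equation}
An arc $(u,v)$ of level $j$ is determined by $v_1,\dots,v_j$ and $u_j,\dots,u_r$. So if $i=j$, then (\ref{low}) and (\ref{high}) give $a=b$, which is excluded. Thus $i<j$, and (\ref{low}) shows that $w$ and $u$ agree in the first $i$ coordinates.

Since the third factors intersect, we have $z(p)\leq z(u)\leq z(w)$. Moreover, $p_\ell=t_\ell=w_\ell$ for $\ell>i$, which means that $\lfloor z(p)/s^i\rfloor=\lfloor z(w)/s^i\rfloor$. The number $\lfloor z(u)/s^i\rfloor$ lies between these two, so $u$ and $w$ agree in the remaining coordinates as well. Hence $w=u$, and the arcs are adjacent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Claim \ref{boxes}, the boxes $B(a)$ form a packing with contact graph $H(r,s)$, in which every contact is a horizontal wall. Three intervals of positive length cannot pairwise meet in exactly one point, so this graph is triangle-free. With the parameters of Claim \ref{chromatic}, its chromatic number exceeds $k$, and it has fewer than $rs^{r+1}=2^{(1+o(1))k^2}$ vertices. Given a large $n$, take the largest $k$ for which $rs^{r+1}\leq n$, and add isolated boxes.
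\end{proof}

We turn to Theorem \ref{thm:upper}. The plan is to color almost all boxes by looking only at random labels placed on the planes of their faces. For a general shift graph, such a rule needs $\Omega(\log n)$ colors to reach every vertex. In a packing, however, the contacts can be oriented so that there are very few directed paths. This lets us stop much earlier, as soon as the uncolored boxes contain no long path.

Write a box as $B=B^x\times B^y\times B^z$. For intervals $I$ and $J$, write $I\Subset J$ if $I$ is contained in the interior of $J$. Define three relations on boxes as follows:
\begin{align*}
A\to_x B\quad&\text{if}\quad \max A^x=\min B^x,\quad A^z\Subset B^z\quad\text{and}\quad B^y\Subset A^y;\\
A\to_z B\quad&\text{if}\quad \max A^z=\min B^z,\quad A^x\Subset B^x\quad\text{and}\quad B^y\Subset A^y;\\
A\to_y B\quad&\text{if}\quad \max A^y=\min B^y,\quad A^x\Subset B^x\quad\text{and}\quad B^z\Subset A^z.
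\end{align*}
In each case, $A$ and $B$ share a wall whose direction is the subscript of the arrow. Call a packing \emph{tidy} if any two intersecting boxes are related, in some order, by one of these relations. The first step of the next proof, which separates corner intersections from crossings, is the one used for rectangles in \cite{AG60}.

\begin{claim}\label{tidy}
Every packing can be partitioned into at most $904$ packings, each of which becomes tidy after reversing some of the coordinate axes.
\end{claim}

\begin{proof}
A box containing a point $p$ also contains a small cube with a vertex at $p$, lying in one of the eight octants around $p$. Hence every point is in at most $8$ boxes of the packing. Draw an edge from $A$ to $B\neq A$ if $B$ contains a vertex of $A$. This digraph has out-degrees at most $56$, so its underlying graph is $112$-degenerate. Thus the packing splits into $113$ classes, in each of which no box contains a vertex of another.

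Let $A$ and $B$ be intersecting boxes of one class. As no vertex of $A$ is in $B$, there is an axis $w$ such that neither endpoint of $A^w$ is in $B^w$, and then $B^w\Subset A^w$. Similarly, $A^{w'}\Subset B^{w'}$ for some axis $w'$, necessarily different from $w$. The interiors of $A$ and $B$ are disjoint, so on the third axis the maximum of one interval is the minimum of the other.

Fix $A$, and consider the boxes $B$ of its class that intersect $A$ and satisfy $\max A^z=\min B^z$. Each is of one of two kinds: either $A^x\Subset B^x$ and $B^y\Subset A^y$, or $B^x\Subset A^x$ and $A^y\Subset B^y$. The two kinds cannot both occur. Indeed, if $B$ is of the first kind and $C$ is of the second, then $C^x\subset B^x$, $B^y\subset C^y$ and $\min B^z=\min C^z$, so the interiors of $B$ and $C$ intersect. Give $A$ one bit recording which kind occurs, chosen arbitrarily if neither does. Define two more bits in the same way for the axes $x$ and $y$.

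Split each class into $8$ parts according to these bits. Within a part, either in every contact of direction $z$ the upper box is the longer one along the $x$-axis, or in every such contact the lower box is. In the second case, reverse the $z$-axis. Then all contacts of direction $z$ are described by $\to_z$. Reversing an axis preserves the relation $\Subset$, so it does not affect the contacts of the other two directions, and we can treat these in the same way. This gives at most $113\cdot 8=904$ parts.
\end{proof}

A sequence of boxes $B_1,\dots,B_t$ in a packing is an \emph{$xz$-chain} if for every $i<t$ we have $B_i\to_x B_{i+1}$ or $B_i\to_z B_{i+1}$. It is a \emph{$y$-chain} if $B_i\to_y B_{i+1}$ for every $i<t$. In both cases we call it a \emph{chain of length $t$}. The \emph{upper planes} of a box $B$ are the three planes $w=\max B^w$, and its \emph{lower planes} are the three planes $w=\min B^w$, where $w\in\{x,y,z\}$.

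\begin{claim}\label{chains}
A packing of $n$ boxes has at most $2^tn^2$ chains of length $t$. Also, if $B_1,\dots,B_t$ is a chain and $h<i$, then no upper plane of $B_i$ is an upper or lower plane of $B_h$.
\end{claim}

\begin{proof}
We first count $xz$-chains. Fix $B_1$ and $B_t$, and let $y_0$ be the midpoint of $B_t^y$. The intervals $B_i^y$ decrease along the chain, so $y_0$ is in the interior of each of them. Given a box $A$, there is at most one box $B$ with $A\to_z B$ that has $y_0$ in the interior of $B^y$. Indeed, two such boxes would both contain the point $(\min A^x,y_0,\max A^z+\varepsilon)$ in their interiors, for small $\varepsilon>0$. The same is true for $\to_x$. Hence each $B_i$ leaves at most two choices for $B_{i+1}$, and there are at most $2^{t-1}n^2$ such chains. For $y$-chains, the same argument with the midpoint of $B_t^z$ gives the bound $n^2$.

Along an $xz$-chain, both $\max B_i^x$ and $\max B_i^z$ strictly increase, and $B_i^y\Subset B_h^y$ for $h<i$. Along a $y$-chain, both $\max B_i^x$ and $\max B_i^y$ strictly increase, and $B_i^z\Subset B_h^z$ for $h<i$. This proves the second statement.
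\end{proof}

Next, we describe the random palette. Fix a packing and a positive integer $k$. For every plane $P$ containing a face of one of the boxes, choose a function $f_P:[k]\to[4]$ uniformly at random, independently of the others. Say that a color $(m,c)\in[k]\times[4]$ is \emph{available} for a box $B$ if $f_P(m)=c$ for all three upper planes $P$ of $B$, and $f_P(m)\neq c$ for all three lower planes $P$ of $B$. A box is \emph{bad} if no color is available for it.

\begin{claim}\label{palette}
No color is available for two distinct intersecting boxes of the packing. Also, a box $B$ is bad with probability at most $e^{-k/64}$, even if we condition on the functions $f_P$ of all planes other than the upper planes of $B$.
\end{claim}

\begin{proof}
If two boxes intersect but have disjoint interiors, then some plane is an upper plane of one and a lower plane of the other. This proves the first statement.

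After the conditioning, for each $m\in[k]$ we can fix a value $c_m\in[4]$ that differs from $f_P(m)$ for the three lower planes $P$ of $B$. The color $(m,c_m)$ is available with probability $4^{-3}$, and these $k$ events are independent. Hence $B$ is bad with probability at most $(1-\frac1{64})^k\leq e^{-k/64}$.
\end{proof}

Note that for $k=1$, the expected number of boxes that are not bad is at least $n/64$. So for some choice of the functions, one of the four colors is available for at least $n/256$ boxes, and these boxes are pairwise disjoint.

The last two claims combine into the following trade-off.

\begin{theorem}\label{tradeoff}
Let $G$ be the contact graph of a tidy packing of at most $n$ boxes, and let $k,t$ be positive integers such that $k\geq 128$ and $kt>256\ln n$. Then $\chi(G)\leq 4k+t^2$. If the packing has no wall of direction $y$, then $\chi(G)\leq 4k+t$.
\end{theorem}

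\begin{proof}
Let $B_1,\dots,B_t$ be a chain. By Claim \ref{chains}, the event that $B_1,\dots,B_{i-1}$ are all bad is determined by the functions of planes other than the upper planes of $B_i$. Applying Claim \ref{palette} for $i=1,\dots,t$, we see that all boxes of the chain are bad with probability at most $e^{-kt/64}$. As $2^t\leq e^{kt/128}$, the expected number of chains of length $t$ consisting of bad boxes is at most
$$2^tn^2e^{-kt/64}\leq n^2e^{-kt/128}<1.$$
Fix the functions $f_P$ so that there is no such chain. Give each box that is not bad one of its available colors. By Claim \ref{palette}, this is a proper coloring of these boxes with at most $4k$ colors.

The bad boxes get new colors, according to longest paths, as in the Gallai--Roy theorem. For a bad box $B$, let $g(B)$ be the maximum length of an $xz$-chain of bad boxes ending with $B$, and let $h(B)$ be the maximum length of a $y$-chain of bad boxes ending with $B$. Color $B$ with the pair $(g(B),h(B))\in[t]^2$. Let $A$ and $B$ be bad boxes. If $A\to_x B$ or $A\to_z B$, then $g(A)<g(B)$, and if $A\to_y B$, then $h(A)<h(B)$. Since the packing is tidy, the coloring is proper, and $\chi(G)\leq 4k+t^2$. If there is no wall of direction $y$, then $h$ is identically $1$, so the bad boxes use at most $t$ colors.
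\end{proof}

It only remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $n\geq 2$. We use disjoint sets of colors on the parts given by Claim \ref{tidy}, so it is enough to color a tidy packing of at most $n$ boxes. Theorem \ref{tradeoff} with $k=128\lceil(\ln n)^{2/3}\rceil$ and $t=3\lceil(\ln n)^{1/3}\rceil$ does this with $4k+t^2=O((\log n)^{2/3})$ colors.

If the walls have at most two directions, name the axes at the outset so that no wall has direction $y$. This property is inherited by the parts, and is not affected by reversing axes. Now take $k=128\lceil\sqrt{\ln n}\rceil$ and $t=3\lceil\sqrt{\ln n}\rceil$. Then each part is colored with $4k+t=O(\sqrt{\log n})$ colors.
\end{proof}

\end{document}
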